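# Entropy Production of Flocking Brownian Particles: Bounds at Any Interaction Range and Exact Critical Scaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the steady-state entropy production of Brownian particles that align their velocities. For any interaction range, coupling and particle number, we prove that the rate per particle lies between two multiples of the mean square *local* alignment. With a fixed number of neighbors the entropy production is therefore extensive in every phase, which disproves the universality proposed by Shim, Chun, and Noh. For infinite range we prove their scaling law for the rate and obtain the finite-size scaling function exactly. We also find the limiting distribution of the entropy produced in the critical window, and from it the scaling function of its susceptibility.

---

A steady state is irreversible when its trajectories can be told apart statistically from their time reverses. The entropy production measures this difference [1]. In a many-particle system, one would like to know how it depends on the macroscopic phase.

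Shim, Chun, and Noh [2] examined this for globally coupled Brownian particles that flock [3]. Simulations and an adiabatic approximation led them to conclude that the entropy production is subextensive in the disordered phase, and that it grows with the exponent $\beta_e=2\beta$ in the ordered phase. They proposed finite-size scaling forms with undetermined scaling functions. They also argued that the behavior is universal, and left the short-ranged case open.

In other short-ranged models, a positive rate on both sides of the transition has been found, mainly by simulation or approximation [4–7]. For lattice systems it is known qualitatively that zero entropy production forces detailed balance [8]. An exact finite-size scaling function is available for a linear Gaussian chain [9]. Growing critical fluctuations have been reported in several mean-field models [10,11]. Tamano and Saito classified their exponents in reaction networks, taking the macroscopic limit first, and asked how the observation time competes with the system size [12].

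In this paper, we prove bounds for every interaction range that need no knowledge of the steady state. They show that local order, rather than global order, sets the entropy production. For the model of Ref. [2], we then derive the critical entropy production and its fluctuations from the $N$-particle dynamics, including their joint dependence on size and observation time.

We consider $N$ particles in a periodic square. Time is measured in units of $m/\gamma$ and velocity in units of $\sqrt{T/m}$, so the coupling $\Gamma$ of Ref. [2] becomes $g=\Gamma/(\gamma\sqrt{T/m})$. The dynamics is

$$d\mathbf x_i=\mathbf v_i\,dt,\qquad d\mathbf v_i=(\mathbf F_i-\mathbf v_i)\,dt+\sqrt2\,d\mathbf W_i,\tag{1}$$

$$\mathbf F_i=g\,\Pi_i\mathbf f_i,\qquad \mathbf f_i=\sum_{j\ne i}w_{ij}\hat{\mathbf v}_j,\tag{2}$$

where $\Pi_i$ projects perpendicular to $\mathbf v_i$. The weights $w_{ij}\ge0$ may depend arbitrarily on the positions, subject to $\sum_jw_{ij}\le1$ and $\sum_iw_{ij}\le\kappa$. This includes three standard choices:

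- Global coupling [2,3]: $w_{ij}=1/N$, with $\kappa=1$.
- Topological coupling: $w_{ij}=1/k$ for the $k$ nearest neighbors of $i$, with $\kappa=6$.
- Metric coupling [13]: $w_{ij}=1/n_i$ within a fixed disk around $i$ containing $n_i$ particles, including $i$, with $\kappa=6$.

The order parameter is $\Lambda=|\mathbf f|$, where $\mathbf f=N^{-1}\sum_j\hat{\mathbf v}_j$.

The force does no work and is odd in the velocities. Up to boundary terms of zero mean, the entropy produced in a time $\tau$ is then [2,14]

$$\Delta S_{\rm v}=\sum_i\int_0^\tau\mathbf F_i\circ d\mathbf v_i=\sum_i\int_0^\tau\Big[(|\mathbf F_i|^2+\nabla_i\!\cdot\mathbf F_i)\,dt+\sqrt2\,\mathbf F_i\cdot d\mathbf W_i\Big],\tag{3}$$

where $\nabla_i=\nabla_{\mathbf v_i}$. Brackets denote steady-state averages. The rate per particle is $s=\langle\Delta S_{\rm v}\rangle/(N\tau)$, and its susceptibility is $\chi_s={\rm Var}(\Delta S_{\rm v})/(N\tau)$. We define the local order $q$ and the effective number of neighbors $n$ by

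$$q=\frac1N\sum_i\langle|\mathbf f_i|^2\rangle,\qquad\frac1n=\frac1N\sum_{i\ne j}\langle w_{ij}^2\rangle.\tag{4}$$

Our first result holds in every steady state, for all $N$, all weights and all $g>0$. There is a constant $c_g>0$, depending only on $g$ and nonincreasing in $g$, such that

$$c_g\,g^2q\le s\le g^2q,\tag{5}$$

$$s\ge\frac{c_g\,g^2}{n\,(1+g\sqrt{2\pi\kappa})^2},\tag{6}$$

$$s\ge\frac{2c_g}{\pi}\Big(\langle\Lambda^2\rangle-\frac3N\Big).\tag{7}$$

The power of $n$ in (6) is optimal, since $s\le g^2/[n(1-g\sqrt{2\pi\kappa})]$ whenever $g\sqrt{2\pi\kappa}<1$.

Equation (7) proves one half of the picture of Ref. [2] at every range: global order always costs an extensive entropy production. Equation (6) disproves the other half. For topological coupling $n=k$, so $s$ is bounded away from zero, uniformly in $N$, at every $g>0$. No phase is subextensive, and $s$ cannot vanish at a critical point. The same holds for metric coupling as long as a fixed fraction of the particles has $2\le n_i\le n_{\max}$ for some fixed $n_{\max}$.

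For global coupling, $q=(1-2/N)\langle\Lambda^2\rangle+N^{-2}$. Local and global order coincide, so (5) gives the quadratic relation between $s$ and $\Lambda$ at every coupling.

We now specialize to global coupling. The results involve the constants

$$g_c=\frac{4\sqrt2}{\sqrt\pi(\pi-2)},\quad\sigma=\frac{1-\ln2}2,\quad\mu=\frac{\pi\ln2}{\pi-2}-1,\quad D=G-\frac12,\tag{8}$$

where $G$ is Catalan's constant, and

$$b=\frac{g_c^2}{8(\pi-2)}\sum_{l=0}^\infty\frac{1}{(l+1)^2(l+2)}\Big(\sum_{j=0}^l\frac{p_j}{2j+1}\Big)\Big(\sum_{j=0}^l\frac1{2j+1}\Big)\simeq0.657,\tag{9}$$

with $p_j=4^{-j}\binom{2j}{j}$. In the units of Ref. [2], $g_c$ corresponds to $\Gamma_c\simeq1.977$, against the reported numerical value $1.976$. We write $\epsilon=g/g_c-1$ and $s_0=\sigma g_c^2\simeq1.199$.

For every fixed $0<g<g_c$ there are positive constants with

$$C_1/N\le s\le C_2/N.\tag{10}$$

Our second result describes the whole critical region. As $N\to\infty$ and $\epsilon\to0$, *at any relative rate*,

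$$s=s_0\langle\Lambda^2\rangle[1+o(1)]=N^{-1/2}\,\Phi(\epsilon\sqrt N)\,[1+o(1)],\tag{11}$$

$$\Phi(x)=s_0\left[\frac xb+2\sqrt{\frac D{\pi\mu b}}\;\frac{e^{-\xi^2}}{{\rm erfc}(-\xi)}\right],\qquad\xi=x\sqrt{\frac\mu{4Db}}.\tag{12}$$

This proves $\beta_e=1$ and $\bar\nu=2$, and it fixes the amplitudes:

$$s\simeq\begin{cases}2s_0D/(\mu N|\epsilon|)\simeq1.10/(N|\epsilon|),&\epsilon\sqrt N\to-\infty,\\ \Phi(0)/\sqrt N\simeq1.13/\sqrt N,&\epsilon=0,\\ s_0\epsilon/b\simeq1.8\,\epsilon,&\epsilon\sqrt N\to+\infty.\end{cases}\tag{13}$$

Our third result concerns fluctuations. Let $\epsilon\sqrt N\to x$, and let $\mathbf X$ be the stationary planar diffusion

$$\mu\,d\mathbf X=(x-b|\mathbf X|^2)\mathbf X\,dt+\sqrt{2D}\,d\mathbf W.\tag{14}$$

For an observation time $\tau=t\sqrt N$ with fixed $t>0$,

$$\frac{\Delta S_{\rm v}}N\longrightarrow s_0\int_0^t|\mathbf X(t')|^2dt'\tag{15}$$

in distribution, with convergence of the first two moments. Thus the entropy production is not self-averaging on the critical time scale, and

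$$\frac{\chi_s}{\sqrt N}\longrightarrow\Xi(x,t)=\frac{s_0^2}t\,{\rm Var}\int_0^t|\mathbf X(t')|^2dt'.\tag{16}$$

For small $t$, $\Xi\simeq s_0^2\,t\,{\rm Var}|\mathbf X|^2$, which is the growth $\chi_s\sim\tau$ seen in Ref. [2]. For large $t$, we use that $y=|\mathbf X|^2$ is a one-dimensional diffusion with diffusion coefficient $4Dy/\mu^2$. Its stationary density is $P(y)\propto e^{\mu(2xy-by^2)/4D}$ on $y\ge0$. The standard formula for the asymptotic variance gives

$$\Xi(x,\infty)=\frac{s_0^2\mu^2}{2D}\int_0^\infty\frac{dy}{yP(y)}\Big[\int_0^y(y'-\langle y\rangle)P(y')\,dy'\Big]^2.\tag{17}$$

By Laplace's method, this behaves as $2s_0^2D/(bx)$ for $x\to+\infty$, in agreement with the exponent $\gamma_e=1$ of Ref. [2]. For $x\to-\infty$ it behaves as $4s_0^2D^2/(\mu|x|^3)$, which corresponds to $\chi_s\sim N^{-1}|\epsilon|^{-3}$ on the disordered side.

We have shown that the change from subextensive to extensive entropy production requires a diverging number of neighbors. The linear-response argument for universality counts only macroscopic currents. A fluctuating local field also drives currents in velocity space, and their squares add up even when the field has zero mean.

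Several questions remain. We have not determined the singular part of $s$ at a short-ranged transition, nor proved that $n$ stays bounded for metric coupling. For global coupling far above $g_c$, we have only the bounds (5)–(7).

## Appendix A: One-particle quantities

Identify the plane with $\mathbb C$ and write $\mathbf v=rz$, with $z=e^{i\theta}$. Let $\phi$ be the standard Maxwellian. An overbar denotes the average over its radial law $re^{-r^2/2}dr$, and a superscript $*$ denotes complex conjugation. The free generator $\nabla^2-\mathbf v\cdot\nabla$ acts on $a(r)z^k$ as $-H_k$, where

$$H_k=-\partial_r^2-(r^{-1}-r)\partial_r+k^2r^{-2}.$$

Put $u=H_1^{-1}1$, $\psi=H_1^{-1}r^{-1}$ and $K(\tau)=\frac12\overline{r^{-1}e^{-\tau H_1}1}>0$. The constants are defined by

$$\frac1{g_c}=\int_0^\infty\!K\,d\tau=\tfrac12\overline{u/r},\qquad\mu=g_c\int_0^\infty\!\tau K\,d\tau=\tfrac{g_c}2\overline{\psi u},\qquad D=\tfrac12\bar u,$$

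$$\sigma=\tfrac12\big(1-\overline{\psi/r}\big),\qquad b=\tfrac{g_c^3}4\,\overline{(\psi/r)H_2^{-1}(u/r)}.\tag{A1}$$

To evaluate them, set $y=r^2/2$. The orthonormal eigenfunctions of $H_1$ are $e_j=\sqrt{y/(j+1)}\,L_j^{(1)}(y)$, with eigenvalues $2j+1$. Those of $H_2$ are $\tilde e_l=yL_l^{(2)}(y)/\sqrt{(l+1)(l+2)}$, with eigenvalues $2l+2$. Standard Laguerre integrals and $L_l^{(2)}=\sum_{j\le l}L_j^{(1)}$ give

$$\overline{e_j}=\frac{\sqrt\pi\,p_j}{2\sqrt{j+1}},\qquad\overline{e_j/r}=\frac1{\sqrt{2(j+1)}},\qquad\overline{e_j\tilde e_l/r}=\sqrt{\frac{j+1}{2(l+1)(l+2)}}\;1_{j\le l}.$$

These overlaps yield (9). With $d_j=1/[(j+1)(2j+1)]$, they also yield

$$\overline{u/r}=\sqrt{\tfrac\pi8}\sum p_jd_j,\quad\overline{\psi u}=\sqrt{\tfrac\pi8}\sum\frac{p_jd_j}{2j+1},\quad\bar u=\tfrac\pi4\sum p_j^2d_j,\quad\overline{\psi/r}=\tfrac12\sum d_j=\ln2.$$

Equation (8) follows by partial fractions from the classical sums

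$$\sum\frac{p_j}{2j+1}=\frac\pi2,\quad\sum\frac{p_j}{j+1}=2,\quad\sum\frac{p_j}{(2j+1)^2}=\frac{\pi\ln2}2,\quad\sum\frac{p_j^2}{2j+1}=\frac{4G}\pi,\quad\sum\frac{p_j^2}{j+1}=\frac4\pi.$$

Substitution into $H_1\psi=1/r$ verifies that $\psi=r\int_0^\infty(\sqrt{1+t^2}-t)e^{-t^2r^2/2}dt$. Hence $\psi$ is bounded, and $\psi/r$ and $|\nabla(\psi z)|$ are at most $C(1+|\ln r|)$.

Below, $\lambda(\tau)$ denotes any kernel of the form $Ce^{-c\tau}\tau^{-1/2}$. By Mehler's formula, free evolution over a time $\tau$ maps a bounded or Lipschitz function to one whose gradient is at most $\lambda(\tau)$. In particular, $H_k^{-1}$ applied to a bounded $a$ gives a Lipschitz function $(H_k^{-1}a)z^k$. For $k=0$ this requires $\bar a=0$.

## Appendix B: Derivation of Eqs. (5)–(7)

Write the steady density as $p=\rho\prod_i\phi(\mathbf v_i)$, and put $\boldsymbol\nu_i=\mathbf F_i-\nabla_i\ln\rho$. The stationary Fokker–Planck equation is

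$$\sum_i[\mathbf v_i\cdot\nabla_{\mathbf x_i}p+\nabla_i\cdot(\boldsymbol\nu_ip)]=0.$$

Integrating it against $\ln\rho$ gives $\sum_i\langle\boldsymbol\nu_i\cdot\nabla_i\ln\rho\rangle=0$. Since $\mathbf v_i\cdot\mathbf F_i=0$, we also have $\langle\nabla_i\cdot\mathbf F_i\rangle=-\langle\mathbf F_i\cdot\nabla_i\ln\rho\rangle$. Thus (3) takes the standard squared-current form [1]:

$$s=\frac1N\sum_i\langle|\boldsymbol\nu_i|^2\rangle=\frac1N\sum_i\langle|\mathbf F_i|^2\rangle-I,\qquad I=\frac1N\sum_i\langle|\nabla_i\ln\rho|^2\rangle.\tag{B1}$$

In particular, $s\le g^2q$ and $I\le g^2q$.

For the lower bound, condition on all variables except $\mathbf v_i$. The field $\mathbf f_i$ is then a constant vector. Writing the conditional density as $\omega^2\phi$, we obtain

$$\langle|\boldsymbol\nu_i|^2\rangle\ge\langle\mathcal E(g|\mathbf f_i|)\rangle,\qquad\mathcal E(h)=\inf_{\|\omega\|=1}\|2\nabla\omega-h\,\omega\,\Pi\mathbf e\|^2.$$

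Here $\mathbf e$ is a unit vector and the norm is that of $L^2(\phi)$. The function $\mathcal E$ has three properties.

(i) It is continuous, because $\sqrt{\mathcal E}$ is 1-Lipschitz.

(ii) It is positive for $h>0$. The infimum is attained, since $H^1(\phi)$ embeds compactly in $L^2(\phi)$. A zero would require $\partial_r\omega=0$ and $2\partial_\theta\omega=-hr\,\omega\sin\theta$, which together force $\omega=0$.

(iii) It satisfies $\mathcal E(h)\ge\sigma h^2-O(h^3)$ for small $h$. Indeed $\mathcal E\le h^2$, so a nonnegative minimizer has $\|\nabla\omega\|\le h$. The Poincaré inequality then gives $\|\omega-1\|=O(h)$. Hence $\sqrt{\mathcal E}$ is at least the distance from $h\Pi\mathbf e$ to the gradient fields, minus $O(h^2)$. Because $\nabla\cdot\Pi\mathbf e=-\cos\theta/r$, the gradient nearest to $\Pi\mathbf e$ is $\nabla(\psi\cos\theta)$. Its squared distance is $\frac12-\frac12\overline{\psi/r}=\sigma$.

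Therefore $c_g=\inf_{0<h\le g}\mathcal E(h)/h^2$ is positive, and (5) follows.

Next, let $\alpha_a(r)=e^{r^2/2}\int_r^\infty a(t)e^{-t^2/2}dt$, so that $\alpha_a'-r\alpha_a=-a$. For any vector $\mathbf U$ that is not a function of $\mathbf v_j$, integration by parts gives the Stein-type identity

$$\langle a(r_j)\,\hat{\mathbf v}_j\cdot\mathbf U\rangle=\langle\alpha_a(r_j)\,\mathbf U\cdot\nabla_j\ln\rho\rangle.\tag{B2}$$

For $a=1$ we have $\alpha_1\le\sqrt{\pi/2}$. Take $\mathbf U=w_{ij}(\mathbf f_i-w_{ij}\hat{\mathbf v}_j)$, sum over $i\ne j$, and apply the Cauchy–Schwarz inequality with weights $w_{ij}$:

$$|q-1/n|\le\sqrt{\pi/2}\,\sqrt{2(q+1/n)}\,\sqrt{\kappa I}\le g\sqrt{\pi\kappa\,q(q+1/n)}.$$

If $nq\le1$, this gives $1\le\sqrt{nq}\,(1+g\sqrt{2\pi\kappa})$, an inequality that is trivial for $nq>1$. With (5), this proves (6). If $nq\ge1$, it gives $nq-1\le g\sqrt{2\pi\kappa}\,nq$, which proves the upper bound stated after (7).

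Taking instead $\mathbf U=\mathbf f-\hat{\mathbf v}_j/N$ and averaging over $j$ gives

$$\langle\Lambda^2\rangle-\frac1N\le\sqrt{\tfrac\pi2I\,(\langle\Lambda^2\rangle+N^{-2})}\le\frac\pi4I+\frac12(\langle\Lambda^2\rangle+N^{-2}).$$

Since $I\le g^2q\le s/c_g$, this proves (7).

Finally, $\kappa=6$ follows from the usual division of the plane around particle $j$ into six sectors of $60^\circ$. For metric coupling, the neighbors of $j$ in one sector are neighbors of each other, so their weights sum to at most 1. For topological coupling, consider the particles in one sector that count $j$ as a neighbor. The farthest of them is closer to all the others than to $j$, so there are at most $k$.

## Appendix C: Smallness of the order parameter

From here on the coupling is global and $g\le2g_c$. We write $f=N^{-1}\sum_jz_j$ and $\|Y\|_p=\langle|Y|^p\rangle^{1/p}$. In polar coordinates,

$$dr_j=(r_j^{-1}-r_j)dt+\sqrt2\,dW_j^r,\qquad d\theta_j=\frac g{r_j}{\rm Im}(fz_j^*)dt+\frac{\sqrt2}{r_j}dW_j^\theta.$$

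The speeds are thus independent equilibrium processes that never reach zero.

We show that for every $\delta>0$ there is $\epsilon_0>0$ such that, uniformly for $\epsilon\le\epsilon_0$,

$${\rm Prob}(|f|>\delta)\le C_{p,\delta}N^{-p}\quad\text{for all }p.\tag{C1}$$

*One driven particle.* Replace $gf$ by a deterministic field $h(t)$ with $|h|\le h_0$, and start from the Maxwellian. Condition on the whole path of the speed. Let $\mathcal H$ and $\mathcal I$ be the entropy and Fisher information of the angle relative to the uniform law, and let $m_1$ be the conditional mean of $z$. The angular Fokker–Planck equation gives

$$\dot{\mathcal H}=-\mathcal I/r^2+{\rm Re}(hm_1^*)/r,\qquad\mathcal H(0)=0.$$

The sharp logarithmic Sobolev inequality on the circle states that $\mathcal I\ge2\mathcal H$ [15]. The Gibbs variational inequality gives $\mathcal H\ge J(|m_1|)$, where $J(y)=2y^2-\ln I_0(2y)$ and $I_0$ is the modified Bessel function. The function $J$ is increasing, and $J(y)>y^2$ for $y>0$ because $I_0(2y)<e^{y^2}$. Consequently,

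$$\sqrt{\mathcal H(t)}\le h_0Y,\qquad Y=\frac12\int_{-\infty}^t\frac{dt'}{r(t')}\exp\Big[-\int_{t'}^t\frac{dt''}{r(t'')^2}\Big],$$

where the speed is extended to a stationary process. The Feynman–Kac formula gives $\langle Y\rangle=\int K=1/g_c$. Averaging over the speed, we find

$$|\langle z(t)\rangle|\le\Omega(h_0):=\langle J^{-1}(h_0^2Y^2)\rangle<h_0/g_c\qquad(h_0>0).\tag{C2}$$

The function $\Omega$ is continuous and increasing.

Other initial laws are forgotten uniformly in $h$. The Lyapunov function $r^2$ is unaffected by the field, and the unit-time transition density is bounded below on balls uniformly for $|h|\le2g_c$. Each unit time step therefore contracts the same weighted total variation norm [16]. So any initial law with $\langle r^2\rangle\le3$ obeys (C2) up to an error $Ce^{-ct}$.

*The self-consistent field.* Let $\mathcal P^h_{t',t}$ be the backward evolution operator of the driven particle. Duhamel's formula and the free gradient bound give $|\nabla\mathcal P^h_{t',t}z|\le C(t-t')^{-1/2}$ on bounded time intervals. Given the velocities at time 0, Picard iteration then defines a unique $\tilde f$ with

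$$\tilde f(t)=\frac1N\sum_j(\mathcal P^{g\tilde f}_{0,t}z)(\mathbf v_j(0)).$$

Assume $N^{-1}\sum_jr_j(0)^2\le3$. This fails with exponentially small probability, and the driven evolution preserves the bound on the second moment.

By (C2) and compactness, there are $\epsilon_0,\eta>0$ such that $\Omega(gl)\le l-2\eta$ for $l\in[\delta/2,1]$ and $\epsilon\le\epsilon_0$. If $|\tilde f|\le l$ from some time on, then $|\tilde f|\le l-\eta$ after a further fixed delay. Iterating from $l=1$ gives $|\tilde f(t_1)|\le\delta/2$ at a time $t_1$ depending only on $\delta$.

*Comparison with the particles.* Itô's formula gives

$$f(t)-\tilde f(t)=\frac gN\sum_j\int_0^t\Pi_j(f-\tilde f)\cdot\nabla(\mathcal P^{g\tilde f}_{t',t}z)(\mathbf v_j)\,dt'+\frac1N\sum_j\mathcal M_j.$$

The martingales $\mathcal M_j$ are orthogonal. Each is bounded, because every other term in its one-particle Itô identity is bounded. The Burkholder–Davis–Gundy inequalities give $\|N^{-1}\sum_j\mathcal M_j\|_p\le C_pN^{-1/2}$. Gronwall's lemma with the kernel $(t-t')^{-1/2}$ then gives $\|f(t_1)-\tilde f(t_1)\|_p\le C_{p,\delta}N^{-1/2}$. Markov's inequality and stationarity prove (C1).

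## Appendix D: Derivation of Eq. (10) and the slow mode

Cubic limit equations for critical order parameters go back to Dawson [17]; see also Refs. [18,19]. We use the perturbed-test-function method, as in Ref. [18], with pathwise error bounds that remain valid outside the critical window.

Let $M_k[a]=N^{-1}\sum_ja(r_j)z_j^k$, so that $f=M_1[1]$. The generator acts as

$$\mathcal LM_k[a]=-M_k[H_ka]+\frac{gk}2\big(fM_{k-1}[a/r]-f^*M_{k+1}[a/r]\big).\tag{D1}$$

We write $\zeta$ for any nonnegative stationary process with $\|\zeta\|_p\le C_pN^{-1/2}$ for all $p$. It may change from line to line. In this appendix $O(\cdot)$ is a pathwise bound with a deterministic constant. Independence of the speeds gives $M_0[a]=\bar a+O(\zeta)$ whenever $a$ has all moments. For any fixed $\delta$ and $\epsilon\le\epsilon_0(\delta)$, (C1) gives

$$|f|^3\le\delta^2|f|+\zeta.\tag{D2}$$

*Memory equation.* Suppose $k\ge1$ and $az^k$ is bounded or Lipschitz. Its free evolution vanishes at the origin, so $a_\tau=r^{-1}e^{-\tau H_k}a$ obeys $|a_\tau|\le\lambda(\tau)$. Itô's formula along the free evolution gives

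$$M_k[a](t)=\frac{gk}2\int_0^\infty\big(fM_{k-1}[a_\tau]-f^*M_{k+1}[a_\tau]\big)(t-\tau)\,d\tau+O(\zeta).\tag{D3}$$

The martingale term is estimated as in Appendix C in the bounded case, and directly from its bracket in the Lipschitz case. All bounds are proportional to the norm of $a$, so (D3) can be inserted into itself. Using $|f|\le1$ and Young's inequality for products, we obtain successively

$$|M_k[a]|\le\lambda*|f|^j+\zeta\qquad(j=1,2,3;\ k\ge j),$$

where $*$ is convolution over the past. For $k=1$, with $K_a(\tau)=\frac12\overline{a_\tau}$, it follows that

$$M_1[a]=gK_a*f+O(\lambda*|f|^3+\zeta).\tag{D4}$$

For $a=1$ we have $K_a=K$, and (D2) gives

$$\|f\|_2\le(g/g_c+C\delta^2)\|f\|_2+C_\delta N^{-1/2}.$$

Thus $\langle\Lambda^2\rangle\le C/N$ for every $g<g_c$. Together with (5) and (6), this proves (10).

*Removing the memory.* Now let $\epsilon\to0$. By (D4), $E=f-g_cK*f$ satisfies

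$$|E|\le\lambda*(|\epsilon||f|+|f|^3)+\zeta.\tag{D5}$$

The kernel $g_cK$ is a bounded probability density with an exponential tail and mean $\mu$. Its renewal density therefore obeys $\varrho(\tau)=1/\mu+O(e^{-c\tau})$ for $\tau\ge0$ [20]. Setting $\varrho=0$ for negative arguments, we have

$$f(t)-f(t-\tau)=E(t)-E(t-\tau)+\int_0^\infty[\varrho(\tau')-\varrho(\tau'-\tau)]E(t-\tau')\,d\tau'.\tag{D6}$$

The square bracket is at most $Ce^{-c(\tau'-\tau)_+}$ in absolute value. Integrating against $K_a(\tau)$ gives

$$K_a*f=\tfrac12\overline{\psi a}\,f+O(|E|+\lambda*|E|).$$

It remains to bound the past of $f$ by its present value. Put

$$U(t)=\Big[\int_0^\infty e^{-\eta\tau}|f(t-\tau)|^9d\tau\Big]^{1/9},$$

with $\eta$ below all decay rates used so far. Hölder's inequality gives $\lambda*|f|^j\le CU^j$ for $j\le3$. By Young's convolution inequality, both $\lambda*$ and the integral operator in (D6) are bounded in this weighted norm. Taking the norm of (D6) in $\tau$, and using (D2) and (D5), we get

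$$U\le C|f|+C(|\epsilon|+\delta^2)U+\zeta.$$

For small $\delta$ and $\epsilon$, this yields $U\le C|f|+\zeta$. With $\Delta=(|\epsilon|+|f|^2)|f|+\zeta$, we conclude that

$$M_1[a]=\tfrac{g_c}2\overline{\psi a}\,f+O(\Delta),\qquad M_2[a]=O(|f|^2+\zeta),\qquad M_3[a]=O(|f|^3+\zeta).\tag{D7}$$

*The slow mode.* Take the bounded functions $a=u/r$ and $\tilde a=r^{-1}H_2^{-1}a$, and define

$$A=M_1[u],\qquad B_0=M_0[H_0^{-1}(a-\bar a)],\qquad B_2=M_2[H_2^{-1}a],$$

$$\mu Z=A+\frac g{2\mu}(AB_0-A^*B_2).$$

We choose $H_0^{-1}(a-\bar a)$ to have zero mean. Then $A=\mu f+O(\Delta)$, $B_0=O(\zeta)$ and $B_2=O(|f|^2+\zeta)$. Hence $Z=f+O(\Delta)$, and (D2) gives $|f|\le2|Z|+\zeta$. Equation (D1) gives

$$\mathcal LA=\epsilon f+\tfrac g2\big(fM_0[a-\bar a]-f^*M_2[a]\big)=O(\Delta),$$

and therefore

$$\begin{aligned}\mu\mathcal LZ={}&\epsilon f-\frac{g^2}{2\mu}A^*\big(fM_1[\tilde a]-f^*M_3[\tilde a]\big)+\frac g{2\mu}(B_0\mathcal LA-B_2\mathcal LA^*)\\&+\frac g2(f-A/\mu)M_0[a-\bar a]-\frac g2(f-A/\mu)^*M_2[a]+O(1/N).\end{aligned}$$

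The last term collects the cross variations of the Lipschitz averages $A$, $B_0$ and $B_2$. By (D7) and (A1), the right side equals $\epsilon f-b|f|^2f+O((|f|^2+\zeta)\Delta)$. Replacing $f$ by $Z$, we arrive at

$$\mu\,dZ=(\epsilon Z-b|Z|^2Z+R)\,dt+d\mathcal M,\tag{D8}$$

$$|R|\le C(|\epsilon|+|Z|^2+\zeta)\big[(|\epsilon|+|Z|^2)|Z|+\zeta\big].\tag{D9}$$

For the noise, note that $\mu\nabla_jZ=\nabla_jA+O((|f|+\zeta)/N)$. The brackets of $A$ with $A^*$ and with $A$ grow at the rates $\frac2NM_0[u'^2+u^2/r^2]$ and $\frac2NM_2[u'^2-u^2/r^2]$. Also $\overline{u'^2+u^2/r^2}=\overline{uH_1u}=2D$. The covariance matrix of $\mathcal M$ per unit time is therefore

$$\frac{2D}N\big[\mathbb 1+O(|Z|+\zeta)\big].\tag{D10}$$

## Appendix E: Derivation of Eqs. (11) and (15)

Put $\ell^2=N^{-1/2}\Phi(\epsilon\sqrt N)/s_0$ and $\epsilon_N=|\epsilon|+N^{-1/2}$. The asymptotics of (12) give $\ell^2\le C\epsilon_N$, $\epsilon_N\ell^2\ge c/N$ and $N^{-1/2}=o(\ell)$.

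*Moments.* By (C1), the first factor in (D9) is below any fixed $\delta$, except with probability smaller than every power of $1/N$. Young's inequality then gives

$$|Z||R|\le\delta(|\epsilon||Z|^2+|Z|^4)+R',\qquad\|R'\|_p\le C_{p,\delta}/N.$$

Apply stationarity to $|Z|^{2p}$ and use the Hölder and Jensen inequalities. For $y=\|Z\|_{2p}^2$ we obtain

$$(b-\delta)y^2\le(\epsilon+\delta|\epsilon|)y+C/N.$$

It follows that, for all $p$,

$$\|Z\|_p\le C_p\ell,\qquad\|Z-f\|_p\le C_p(\epsilon_N\ell+N^{-1/2})=o(\ell),\qquad\|R\|_p=o(\epsilon_N\ell).\tag{E1}$$

Stationarity of $|Z|^2$ now gives

$$\epsilon\langle|Z|^2\rangle-b\langle|Z|^4\rangle+\frac{2D}{\mu N}=o(\epsilon_N\ell^2).\tag{E2}$$

*The order parameter.* We claim that $\langle|f|^2\rangle=\ell^2[1+o(1)]$. By (E1) we may replace $f$ by $Z$. Passing to subsequences, it suffices to treat three cases.

(a) Let $\epsilon\sqrt N\to-\infty$. The quartic term in (E2) is negligible, so $\langle|Z|^2\rangle\simeq2D/(\mu N|\epsilon|)$.

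(b) Let $\epsilon\sqrt N\to+\infty$. Equation (E2) and Jensen's inequality give $\langle|Z|^2\rangle\le(\epsilon/b)[1+o(1)]$. For the reverse bound, take the radial function $\Psi$ with

$$\Psi'(y)=\frac{1-e^{-\vartheta y^2/2}}y,\qquad\vartheta=\frac{\mu N\epsilon}D.$$

It satisfies $\epsilon y\Psi'+(D/\mu N)\nabla^2\Psi=\epsilon$ and $|\Psi'|\le\min(1/y,\sqrt\vartheta)$, and its Hessian is at most $\vartheta$. In $\langle\mathcal L\Psi(|Z|)\rangle=0$, the error from (D9) is at most

$$C\langle(\epsilon+|Z|^2+\zeta)(\epsilon+|Z|^2+\zeta\sqrt\vartheta)\rangle=O(\epsilon^{3/2}).$$

The error from (D10) has the same order. Hence $\epsilon\le b\langle|Z|^2\rangle+o(\epsilon)$.

(c) Let $\epsilon\sqrt N\to x$. By (D8), (D10) and (E1), the process $N^{1/4}Z(t\sqrt N)$ obeys (14), with errors in drift and covariance that vanish in every $L^p$. The moment bounds give tightness by Kolmogorov's criterion. Every limit is a stationary solution of (14), and that solution is unique in law. Its squared modulus has the density $P(y)$, whose mean is $\Phi(x)/s_0$. The moments converge by (E1).

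*The mean rate.* Since $\nabla_j\cdot\mathbf F_j=-g\,\mathbf f_j\cdot\hat{\mathbf v}_j/r_j$, the drift of $\Delta S_{\rm v}/N$ is

$$\frac{g^2}2\big(|f|^2-{\rm Re}\,f^{*2}M_2[1]\big)-\frac gN\sum_j\frac{\mathbf f_j\cdot\hat{\mathbf v}_j}{r_j}.\tag{E3}$$

The first term has mean $\frac12g_c^2\ell^2[1+o(1)]$. In the second, split $1/r$ into $a=r^{-1}1_{r>\eta}$ and a remainder. By (D7), the part containing $a$ has mean $-\frac12g_c^2\,\overline{\psi a}\,\ell^2+o(\ell^2)$.

For the remainder we use (B2), where now $\alpha\le\ln_+(\eta/r)$. Its mean is at most $C\|\alpha\|_4\|\mathbf f_j\|_4\sqrt I\le C\sqrt\eta\,\ell^2$ in absolute value. Letting $\eta\to0$ last gives

$$s=\tfrac12g_c^2\big(1-\overline{\psi/r}\big)\ell^2[1+o(1)],$$

which is (11).

*The fluctuations.* Consider case (c), with $\tau=t\sqrt N$. It suffices to show that

$$\Big\|\frac{\Delta S_{\rm v}}N-s_0\int_0^\tau|Z|^2dt'\Big\|_2\to0.\tag{E4}$$

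The martingale part of $\Delta S_{\rm v}/N$ has variance $O(1/N)$. The $M_2$ term in (E3) contributes $O(N^{-1/2})$. The last term of (E3) equals

$$-g\,{\rm Re}\,f^*M_1[1/r]+(g/N)M_0[1/r].$$

The integral $\int_0^1r_j^{-3/2}dt$ has all moments by Khasminskii's lemma, since its mean is bounded uniformly in the starting point. The $M_0$ term thus contributes $O(N^{-1/2})$.

Next we replace $f^*$ by $Z^*$. On each unit time interval, the error is at most the $L^3(dt)$ norm of $f-Z$ times the $L^{3/2}(dt)$ norm of $M_1[1/r]$. The first factor is $O(N^{-1/2})$ in every $L^p$. The second tends to zero in every $L^p$: the part $r>\eta$ does so by (D7), and the part $r<\eta$ is uniformly small by dominated convergence. The total error over $O(\sqrt N)$ intervals therefore vanishes.

Finally, (D1) with $H_1\psi=1/r$ gives

$$Z^*M_1[1/r]=\tfrac g2Z^*\big(fM_0[\psi/r]-f^*M_2[\psi/r]\big)-Z^*\mathcal LM_1[\psi].$$

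The function $\psi/r$ has all moments. Hence $M_0[\psi/r]\to\ln2$, and truncation with (D7) gives $M_2[\psi/r]\to0$, both in every $L^p$. The first term is thus $\frac12g_c\ln2\,|Z|^2+o(N^{-1/2})$ in $L^2$.

We integrate the second term by applying Itô's product rule to $Z^*M_1[\psi]$. Here $M_1[\psi]$ is bounded, $\|\mathcal LZ\|_p=O(N^{-3/4})$, and all brackets grow at a rate $O(1/N)$ in every $L^p$. The boundary, drift, cross-variation and martingale terms are therefore all $O(N^{-1/4})$ in $L^2$.

This proves (E4). Together with case (c) and the moment bounds (E1), it proves (15) and (16).
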